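\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb X}
\newcommand{\V}{\mathbb V}
\newcommand{\VCat}{\V\textup{-}\mathbf{Cat}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\tto}{\Rightarrow}
\newcommand{\lto}{\nrightarrow}
\newcommand{\aop}{{\rtimes}}
\newcommand{\id}{\mathrm{id}}

\title{Relative monadicity for arbitrary roots}
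\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relative monad, relative adjunction, monadicity, final lift, virtual equipment, formal category theory, enriched category theory}
\subjclass[2020]{18C15, 18C20, 18D20, 18D65, 18D70}

\begin{document}

\begin{abstract}
We prove a monadicity theorem for relative monads in a virtual equipment that places no condition on the root and does not presuppose that algebra objects exist. For any $j \colon A \to E$, a tight-cell $r \colon D \to E$ is $j$-monadic exactly when it has a left $j$-relative adjoint and creates \emph{$j$-absolute cocones}: the cocones, colimiting or not, that $E(j,-)$ sends to colimits. This answers a question of Arkor and McDermott, who treated dense roots under the assumption that an algebra object exists. The theorem applies to categories enriched in any monoidal category. We also determine the range of the earlier criteria. Creation of $j$-absolute colimits characterises $j$-monadicity if and only if the full image of $j$ is dense, and Beck's coequaliser condition does so if and only if every object of $E$ is a retract of one in the image of $j$.
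\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A monadicity theorem allows one to recognise a category of algebras from the behaviour of its forgetful functor. For monads, the theorems of Beck~\cite{Bec67} and Par\'e~\cite{Par71} ask that the functor have a left adjoint and create certain colimits. Relative monads~\cite{ACU15} separate the arities of operations from the carriers of algebras: a monad relative to a functor $j \colon A \to E$, its \emph{root}, takes its arities from $A$ and its carriers from $E$. One would like to know which functors $r \colon D \to E$ are \emph{$j$-monadic}, that is, which are the forgetful functors of such algebras.

The most general answer of which we are aware is due to Arkor and McDermott. It extends theorems of Diers~\cite{Die75} and Lee for dense and fully faithful functors (see \cite[\S1]{AM25a} for the history, and for related work of Walters), and it holds in any virtual equipment.

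\begin{theorem*}[{\cite[Theorem~4.7 and Corollary~4.8]{AM25a}}]
Suppose $j$ is dense. Then $r$ is strictly $j$-monadic if and only if it has a left $j$-adjoint, the induced $j$-monad has an algebra object, and $r$ strictly creates $j$-absolute colimits.
\end{theorem*}

This statement has two limitations. The first is density, which is also assumed in the later nerve theorem~\cite{AM25b}. Arkor and McDermott show that their theorem fails without it, and ask whether there are sufficient conditions for monadicity when the root is not dense~\cite[Remark~4.9]{AM25a}. The second is that the theorem recognises an algebra object only when one is already known to exist. In this paper we remove both.

\begin{theorem*}[Theorem~\ref{main}]
Let $j \colon A \to E$ be any tight-cell in any virtual equipment. Then $r \colon D \to E$ is strictly $j$-monadic if and only if it has a left $j$-adjoint and strictly creates $j$-absolute cocones.
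\end{theorem*}

\subsection{Monadicity via creation of cocones}

Let $j \colon 1 \to \Top$ select the one-point space. The inclusion of the discrete spaces has a left $j$-adjoint and creates colimits. It is not $j$-monadic, since it induces the trivial $j$-monad, for which every space is an algebra. The difficulty is that a space $X$ need not be the colimit of its points. It is, however, the vertex of a cocone under its points, and this cocone becomes a colimit on applying $\Top(1,-)$.

We call a cocone \emph{$j$-absolute} if it is sent to a colimit by $E(j,-)$, whether or not it is a colimit in $E$. Every algebra is the vertex of such a cocone under free algebras. A cocone is \emph{strictly created} if it has a unique lift and this lift is final, in the sense familiar from topological functors~\cite{AHS90} and from Lurie's relative colimits~\cite[\S4.3.1]{Lur09}. For colimiting cocones this is the usual notion of creation. When $j$ is dense, every $j$-absolute cocone is colimiting, which explains why colimits suffice in that case.

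To construct an algebra object rather than assume one, we allow diagrams to be indexed by loose-monads. These stand in for Kleisli objects, which need not exist; this use of loose-monads follows Wood~\cite{Woo85} and Arkor and McDermott~\cite{AM25b}. For enriched categories it introduces no new diagrams. We thus obtain a monadicity theorem for every $\V$-functor $j$ and every monoidal category $\V$, whereas \cite[Theorem~5.2]{AM25a} requires $\V$ to be complete and closed on both sides, and $j$ to be dense with small domain.

\subsection{Monadicity via creation of colimits}

Neither change to the earlier criterion can be omitted. For a $\V$-functor $j$, creation of $j$-absolute colimits characterises $j$-monadicity exactly when the full image of $j$ is dense (Theorem~\ref{sharp-colimits}). For an ordinary functor $j$, Beck's condition does so exactly when every object of $E$ is a retract of some $ja$ (Theorem~\ref{sharp-beck}), which makes precise an expectation recorded in \cite[Remark~5.4]{AM25a}. Finally, in a general virtual equipment, diagrams indexed by objects are insufficient even for $j = 1$ (Theorem~\ref{sharp-shapes}).

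\subsection{Outline of the paper}

Section~\ref{prerequisites} fixes notation. Section~\ref{creation} introduces $j$-absolute cocones and shows that algebra objects create them. Section~\ref{monadicity} proves the strict and non-strict monadicity theorems, relates them to the theorem for dense roots, and applies them to change of root. Section~\ref{enriched} treats enriched and ordinary categories. Section~\ref{sharpness} contains the three sharpness results.

\section{Formal categorical prerequisites}
\label{prerequisites}

We work in a virtual equipment $\X$~\cite{CS10}, with the conventions of \cite{AM24}; in particular, restriction is strictly functorial. A loose-cell $p \colon Y \lto Z$ may be thought of as a distributor $p(z,y)$, contravariant in $z$. After restricting its codomain, any 2-cell may be taken to have identities as its tight sides, and we write it as $\phi \colon q_1, \dots, q_n \tto o$. We abbreviate a possibly empty chain of loose-cells to $\vec q$.

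It is convenient to write such a 2-cell as a term $\phi(v_1,\dots,v_n)$, with one variable for each loose-cell in its domain (cf.\ the type theory of \cite{NL23}). Composition of 2-cells is then substitution, and we leave restriction of 2-cells along tight-cells implicit. In every term below, each variable occurs exactly once and in order. Our equations are therefore equations between 2-cells of $\X$. We use the following standard structure.
\begin{itemize}
\item There is an associative and unital composition $E(f,g), E(g,h) \tto E(f,h)$, written $v \cdot v'$ in diagrammatic order. A 2-cell $f \tto g$ between tight-cells is a constant of $E(f,g)$.
\item A tight-cell $r \colon D \to E$ induces 2-cells $D(f,g) \tto E(rf,rg)$, written $r(v)$, which preserve composition and identities.
\item A 2-cell with a variable in a loose-identity $Z(1,1)$ is determined by its value at the identity. Consequently, loose-identities act on loose-cells, and all 2-cells are natural for these actions.
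\end{itemize}

\subsection{Relative monads, relative adjunctions, and algebra objects}

The following definitions are those of \cite{AM24}. Fix a tight-cell $j \colon A \to E$.

\begin{definition}
A \emph{$j$-monad} $T$ consists of a tight-cell $t \colon A \to E$ and 2-cells $\eta \colon j \tto t$ and $\dagger \colon E(j,t) \tto E(t,t)$ such that
\[ \eta \cdot h^\dagger = h, \qquad \eta^\dagger = 1, \qquad (h \cdot g^\dagger)^\dagger = h^\dagger \cdot g^\dagger. \]
A \emph{$T$-algebra} consists of a tight-cell $e$ into $E$ and a 2-cell $\aop \colon E(j,e) \tto E(t,e)$ such that
\[ \eta \cdot g^\aop = g, \qquad (h \cdot g^\aop)^\aop = h^\dagger \cdot g^\aop. \]
A \emph{(graded) morphism} of algebras is a 2-cell $\epsilon \colon \vec q \tto E(e,e')$ such that $(g \cdot \epsilon(\vec v))^\aop = g^\aop \cdot \epsilon(\vec v)$.
\end{definition}

If $u \colon C \to E$ is an algebra, then so is $ux$ for each tight-cell $x$ into $C$. By naturality, $u(\phi)$ is a morphism for each $\phi \colon \vec q \tto C(x,y)$. Consider the following conditions on $u$.
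\begin{itemize}
\item[(A1)] Every algebra is equal to $ux$ for a unique tight-cell $x$.
\item[(A1$'$)] Every algebra is isomorphic to $ux$ for some tight-cell $x$.
\item[(A2)] Every morphism $\epsilon \colon \vec q \tto E(ux,uy)$ is $u(\bar\epsilon)$ for a unique $\bar\epsilon \colon \vec q \tto C(x,y)$.
\end{itemize}
An \emph{algebra object} $u_T \colon \Alg(T) \to E$ is an algebra satisfying (A1) and (A2). Note that (A2) makes $u$ faithful: $u(\phi) = u(\phi')$ implies $\phi = \phi'$.

A \emph{left $j$-adjoint} of $r \colon D \to E$ is a tight-cell $\ell \colon A \to D$ with a 2-cell $\eta \colon j \tto r\ell$ such that $v \mapsto \eta \cdot r(v)$ is an isomorphism $D(\ell,1) \cong E(j,r)$. We write $\flat$ for the inverse. Since $v = (\eta \cdot r(v))^\flat$, we have the following principle.
\begin{equation}
\label{determined}
\text{A 2-cell with codomain $D(\ell,x)$ is determined by its image under $r$.}
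\end{equation}
The \emph{induced $j$-monad} $T$ has $t = r\ell$ and $h^\dagger = r(h^\flat)$, and $r$ is a $T$-algebra with $g^\aop = r(g^\flat)$. If $T$ has an algebra object, the \emph{comparison} $K \colon D \to \Alg(T)$ is the tight-cell for which $u_T K = r$ as algebras.

\begin{definition}
Let $r$ have a left $j$-adjoint, inducing $T$. Then $r$ is \emph{strictly $j$-monadic} if it satisfies (A1) and (A2), and \emph{essentially $j$-monadic} if it satisfies (A1$'$) and (A2). It is \emph{non-strictly $j$-monadic} if $T$ has an algebra object and $K$ is an equivalence.
\end{definition}

Strict monadicity says that $T$ has an algebra object and $K$ is invertible, so the first and third notions are those of \cite{AM25a}. The second says that $r$ has the universal property of an algebra object up to isomorphism.

\begin{lemma}
\label{essential}
A tight-cell is non-strictly $j$-monadic if and only if it is essentially $j$-monadic and the induced $j$-monad has an algebra object.
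\end{lemma}

\begin{proof}
If $K$ is an equivalence, then it is fully faithful and every tight-cell into $\Alg(T)$ factors through it up to isomorphism. Hence (A1$'$) and (A2) pass from $u_T$ to $r$. Conversely, (A1$'$) provides $G$ with $rG \cong u_T$ as algebras. Then $u_T KG \cong u_T$ and $rGK \cong r$ as algebras, so $KG \cong 1$ and $GK \cong 1$ by (A2) for $u_T$ and for $r$.
\end{proof}

\section{Creation of cocones}
\label{creation}

\subsection{Cocones and final lifts}

A \emph{loose-monad} on $Z$ is a loose-cell $m \colon Z \lto Z$ with an associative multiplication $m, m \tto m$, written $s \cdot s'$, and a unit $1$.

\begin{definition}
Let $m$ be a loose-monad on $Z$.
\begin{enumerate}
\item A \emph{diagram} of shape $m$ in $E$ is a tight-cell $f \colon Z \to E$ with a 2-cell $m \tto E(f,f)$, written $f(s)$, that preserves the multiplication and unit.
\item A \emph{weight} is a loose-cell $p \colon Y \lto Z$ with an associative and unital action $m, p \tto p$, written $s * w$.
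\item A 2-cell $\psi \colon p, \vec q \tto E(f,y)$ is \emph{equivariant} if $\psi(s * w, \vec v) = f(s) \cdot \psi(w, \vec v)$.
\item A \emph{cocone} $(c,\lambda)$ for $f$ is a tight-cell $c \colon Y \to E$ with an equivariant 2-cell $\lambda \colon p \tto E(f,c)$.
\item The cocone is \emph{colimiting} if, for all $\vec q$ and $y$, the assignment $\phi \mapsto \lambda(w) \cdot \phi(\vec v)$ is a bijection from 2-cells $\vec q \tto E(c,y)$ to equivariant 2-cells $p, \vec q \tto E(f,y)$.
\end{enumerate}
A cocone is \emph{ordinary} if its shape is a loose-identity $Z(1,1)$.
\end{definition}

For the shape $Z(1,1)$, a diagram is just a tight-cell, a weight is just a loose-cell, and equivariance is automatic. Ordinary colimiting cocones are thus the weighted colimits of \cite[Definition~3.8]{AM24}. In general, diagrams and weights are tight-cells and loose-cells in the virtual equipment of loose-monads and modules~\cite{CS10}.

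Let $r \colon D \to E$ be a tight-cell and $f$ a diagram in $D$. A cocone $(x,\mu)$ for $f$ has an \emph{image} $(rx, r(\mu))$, which is a cocone for $rf$.

\begin{definition}
\label{final}
The cocone $(x,\mu)$ is \emph{$r$-final} if the following square of sets of 2-cells is a pullback for all $\vec q$ and $y$.
\[\begin{tikzcd}[column sep=huge]
{\{\vec q \tto D(x,y)\}} \arrow[r, "{\mu \cdot (-)}"] \arrow[d, "r"'] & {\{\text{equivariant } p, \vec q \tto D(f,y)\}} \arrow[d, "r"] \\
{\{\vec q \tto E(rx,ry)\}} \arrow[r, "{r(\mu) \cdot (-)}"'] & {\{\text{equivariant } p, \vec q \tto E(rf,ry)\}}
\end{tikzcd}\]
Let $(c,\lambda)$ be a cocone for $rf$. A \emph{pseudo-lift} of it is a cocone $(x,\mu)$ for $f$ with an invertible 2-cell $\iota \colon rx \tto c$ such that $r(\mu(w)) \cdot \iota = \lambda(w)$. It is a \emph{lift} if $\iota$ is an identity. We say that $r$
\begin{enumerate}
\item \emph{strictly creates} $(c,\lambda)$ if there is exactly one lift, and it is $r$-final;
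\item \emph{non-strictly creates} $(c,\lambda)$ if there is a pseudo-lift, and every pseudo-lift is $r$-final.
\end{enumerate}
We say that $r$ creates a class of cocones if, for every diagram $f$ in $D$, it creates each cocone for $rf$ in that class.
\end{definition}

\begin{remark}
\label{agrees}
If the image of $(x,\mu)$ is colimiting, the lower map in the square is bijective, so $(x,\mu)$ is $r$-final if and only if it is colimiting. For ordinary colimiting cocones, Definition~\ref{final} therefore gives the strict and non-strict creation of colimits of \cite[\S3]{AM25a}.
\end{remark}

\subsection{Absolute and split cocones}

Let $(c,\lambda)$ be a cocone for a diagram $f$ in $E$, with shape $m$ and weight $p$.

\begin{definition}
\label{absolute}
A 2-cell $\theta \colon \vec n, E(j,f), p, \vec q \tto o$ is \emph{balanced} if
\[ \theta(\vec u, h \cdot f(s), w, \vec v) = \theta(\vec u, h, s * w, \vec v). \]
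The cocone $(c,\lambda)$ is \emph{$j$-absolute} if every balanced $\theta$ is of the form $\bar\theta(\vec u, h \cdot \lambda(w), \vec v)$ for a unique 2-cell $\bar\theta \colon \vec n, E(j,c), \vec q \tto o$.
\end{definition}

Any 2-cell of that form is balanced. Hence, for a $j$-absolute cocone, two 2-cells with a variable in $E(j,c)$ are equal as soon as they agree on $h \cdot \lambda(w)$. We refer to this as \emph{cancelling} $\lambda$. A cocone isomorphic to a $j$-absolute one is $j$-absolute.

\begin{remark}
\label{two-sided}
An ordinary cocone is $j$-absolute when it exhibits $E(j,c)$ as the loose-composite $E(j,f) \odot p$. Besides asking that the cocone be colimiting, \cite[Definition~3.3]{AM25a} differs in asking only for a left-composite, in which $\vec n$ is empty. We use the two-sided notion because Lemma~\ref{algebra-on-vertex} cancels $\lambda$ in the presence of a variable on the left. The two agree whenever the composite exists. This is so when $f$ has a left $j$-adjoint $\ell$, since then $E(j,f) \odot p \cong p(\ell,1)$.
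\end{remark}

Beck's split coequalisers are absolute by virtue of three equations. The same device is available here.

\begin{definition}
The cocone $(c,\lambda)$ is \emph{$j$-split} if there are a tight-cell $k \colon A \to Z$ and 2-cells $\nu \colon j \tto fk$, $\sigma \colon E(j,c) \tto p(k,1)$ and $\tau \colon E(j,f) \tto m(k,1)$ such that
\[ \nu \cdot \lambda(\sigma(g)) = g, \qquad \nu \cdot f(\tau(h)) = h, \qquad \sigma(h \cdot \lambda(w)) = \tau(h) * w. \]
\end{definition}

\begin{lemma}
\label{split-absolute}
Every $j$-split cocone is $j$-absolute.
\end{lemma}

\begin{proof}
Let $\theta$ be balanced; we suppress $\vec u$ and $\vec v$. By the first equation, a factorisation must be given by $\bar\theta(g) = \theta(\nu, \sigma(g))$. This formula does give a factorisation, since
\[ \theta(\nu, \sigma(h \cdot \lambda(w))) = \theta(\nu, \tau(h) * w) = \theta(\nu \cdot f(\tau(h)), w) = \theta(h,w). \qedhere \]
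\end{proof}

\subsection{Creation by algebra objects}

Let $T$ be a $j$-monad. The next two results adapt the proof of \cite[Proposition~3.4]{AM25a}. The point is that the colimit property of the cocone is not needed.

\begin{lemma}
\label{algebra-on-vertex}
Let $(c,\lambda)$ be a $j$-absolute cocone for $f$. Suppose that $f$ carries a $T$-algebra structure for which $f(s)$ is a morphism.
\begin{enumerate}
\item There is a unique algebra structure on $c$ for which $\lambda$ is a morphism.
\item For any algebra $y$, a 2-cell $\phi \colon \vec q \tto E(c,y)$ is a morphism whenever $\lambda(w) \cdot \phi(\vec v)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
The 2-cell $g^\aop \cdot \lambda(w)$ is balanced, because
\[ (g \cdot f(s))^\aop \cdot \lambda(w) = g^\aop \cdot f(s) \cdot \lambda(w) = g^\aop \cdot \lambda(s * w). \]
So there is a unique $\aop \colon E(j,c) \tto E(t,c)$ with $(g \cdot \lambda(w))^\aop = g^\aop \cdot \lambda(w)$, and this equation is the morphism law for $\lambda$. The algebra laws follow by cancelling $\lambda$ from
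\begin{gather*}
\eta \cdot (g \cdot \lambda(w))^\aop = \eta \cdot g^\aop \cdot \lambda(w) = g \cdot \lambda(w), \\
(h \cdot (g \cdot \lambda(w))^\aop)^\aop = (h \cdot g^\aop \cdot \lambda(w))^\aop = (h \cdot g^\aop)^\aop \cdot \lambda(w) = h^\dagger \cdot g^\aop \cdot \lambda(w) = h^\dagger \cdot (g \cdot \lambda(w))^\aop.
\end{gather*}
For (2), cancel $\lambda$ from
\[ (g \cdot \lambda(w) \cdot \phi(\vec v))^\aop = g^\aop \cdot \lambda(w) \cdot \phi(\vec v) = (g \cdot \lambda(w))^\aop \cdot \phi(\vec v). \qedhere \]
\end{proof}

\begin{proposition}
\label{creates}
Let $u \colon C \to E$ be a $T$-algebra satisfying \textup{(A2)}. If $u$ satisfies \textup{(A1)}, it strictly creates $j$-absolute cocones. If $u$ satisfies \textup{(A1$'$)}, it non-strictly creates them.
\end{proposition}

\begin{proof}
Let $f$ be a diagram in $C$, so that Lemma~\ref{algebra-on-vertex} applies to $uf$.

We first show that a cocone $(x,\mu)$ with $j$-absolute image is $u$-final. Since $u(\mu)$ is a morphism, the algebra structure on $ux$ is the one given by the lemma. Suppose $u(\psi(w,\vec v)) = u(\mu(w)) \cdot \phi(\vec v)$. The left-hand side is a morphism, so $\phi$ is a morphism by part (2). Hence $\phi = u(\bar\phi)$ for a unique $\bar\phi$, and $\mu(w) \cdot \bar\phi(\vec v) = \psi(w,\vec v)$ because $u$ is faithful.

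Now let $(c,\lambda)$ be a $j$-absolute cocone for $uf$, and give $c$ the algebra structure of part (1). By the previous paragraph, all pseudo-lifts are $u$-final. Under (A1$'$), there is an isomorphism of algebras $\iota \colon ux \cong c$. By (A2), $\lambda(w) \cdot \iota^{-1} = u(\mu(w))$ for a unique $\mu$, which is equivariant because $u$ is faithful. This is a pseudo-lift.

Under (A1), we may take $\iota$ to be an identity, obtaining a lift. For any lift $(x',\mu')$, the 2-cell $\lambda = u(\mu')$ is a morphism into $ux'$. Hence $ux' = ux$ as algebras by part (1), so $x' = x$ and $\mu' = \mu$.
\end{proof}

\section{Relative monadicity}
\label{monadicity}

For the converse, we encode each algebra as a $j$-split cocone. Let $r \colon D \to E$ have a left $j$-adjoint $\ell$, inducing $T$. Composition makes $D(\ell,\ell)$ a loose-monad on $A$, and $\ell$ is a diagram of this shape in $D$, with $\ell(s) = s$. Given a $T$-algebra $(e,\aop)$, define
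\[ s * g = \eta \cdot r(s) \cdot g^\aop \qquad \text{for $s$ in $D(\ell,\ell)$ and $g$ in $E(j,e)$.} \]

\begin{lemma}
\label{canonical}
This action makes $E(j,e)$ a weight, and $(e,\aop)$ is a $j$-split cocone for $r\ell$. Moreover:
\begin{enumerate}
\item its lifts are exactly the pairs $(x,\flat)$ for which $rx = e$ as algebras;
\item for any pseudo-lift $(x,\mu,\iota)$, the 2-cell $\iota$ is an isomorphism of algebras $rx \cong e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(\eta \cdot r(s))^\dagger = r(s)$, the second algebra law gives
\begin{equation}
\label{cocone-law}
(s * g)^\aop = r(s) \cdot g^\aop.
\end{equation}
Hence $s * (s' * g) = \eta \cdot r(s) \cdot r(s') \cdot g^\aop = (s \cdot s') * g$, while $1 * g = g$ by the first algebra law. So $E(j,e)$ is a weight, and \eqref{cocone-law} says that $\aop$ is equivariant. For the splitting, take $k = 1_A$, $\nu = \eta$, $\sigma = \id$ and $\tau = \flat$. The three equations become $\eta \cdot g^\aop = g$, $\eta \cdot r(h^\flat) = h$ and $h \cdot g^\aop = h^\flat * g$, all of which hold.

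Let $(x,\mu,\iota)$ be a pseudo-lift, so that $r(\mu(g)) = g^\aop \cdot \iota^{-1}$. Composing with $\eta$ gives $\mu(g) = (g \cdot \iota^{-1})^\flat$. Therefore $r((g \cdot \iota^{-1})^\flat) = g^\aop \cdot \iota^{-1}$, which says that $\iota^{-1}$ is a morphism of algebras. This proves (2), and shows that every lift has the form described in (1). Conversely, suppose $rx = e$ as algebras, so that $r(g^\flat) = g^\aop$. Then $(s * g)^\flat = s \cdot g^\flat$ by \eqref{determined} and \eqref{cocone-law}, so $(x,\flat)$ is a lift.
\end{proof}

We call this the \emph{canonical cocone} of the algebra.

\begin{lemma}
\label{final-gives-A2}
Suppose that, for each tight-cell $x$ into $D$, the lift $(x,\flat)$ of the canonical cocone of $rx$ is $r$-final. Then $r$ satisfies \textup{(A2)}.
\end{lemma}

\begin{proof}
Let $\epsilon \colon \vec q \tto E(rx,ry)$ be a morphism, and put $\psi(g,\vec v) = (g \cdot \epsilon(\vec v))^\flat$. The morphism law says that $r(\psi(g,\vec v)) = g^\aop \cdot \epsilon(\vec v)$. So $\psi$ is equivariant, by \eqref{determined} and \eqref{cocone-law}. By finality, there is a unique $\bar\epsilon$ satisfying both $r(\bar\epsilon) = \epsilon$ and $g^\flat \cdot \bar\epsilon(\vec v) = \psi(g,\vec v)$. The second equation follows from the first by \eqref{determined}. Hence $\bar\epsilon$ is the only 2-cell with image $\epsilon$.
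\end{proof}

\subsection{Strict and non-strict relative monadicity}

\begin{theorem}[Relative monadicity]
\label{main}
For tight-cells $j \colon A \to E$ and $r \colon D \to E$, the following are equivalent.
\begin{enumerate}
\item $r$ is strictly $j$-monadic.
\item $r$ has a left $j$-adjoint and strictly creates $j$-absolute cocones.
\item $r$ has a left $j$-adjoint and strictly creates $j$-split cocones.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{creates} gives (1)$\implies$(2), and Lemma~\ref{split-absolute} gives (2)$\implies$(3). Assume (3). The canonical cocone of each algebra has exactly one lift, which by Lemma~\ref{canonical}(1) is condition (A1). That lift is $r$-final, so (A2) holds by Lemma~\ref{final-gives-A2}.
\end{proof}

\begin{theorem}[Non-strict relative monadicity]
\label{main-nonstrict}
For tight-cells $j \colon A \to E$ and $r \colon D \to E$, the following are equivalent.
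\begin{enumerate}
\item $r$ is essentially $j$-monadic.
\item $r$ has a left $j$-adjoint and non-strictly creates $j$-absolute cocones.
\item $r$ has a left $j$-adjoint and non-strictly creates $j$-split cocones.
\end{enumerate}
\end{theorem}

\begin{proof}
As before, (1)$\implies$(2)$\implies$(3). Assume (3). Each canonical cocone has a pseudo-lift, so (A1$'$) holds by Lemma~\ref{canonical}(2). Each $(x,\flat)$ is a pseudo-lift, hence $r$-final, so (A2) holds by Lemma~\ref{final-gives-A2}.
\end{proof}

In a general virtual equipment, Theorem~\ref{main-nonstrict} supplies the universal property of an algebra object only up to isomorphism. It characterises non-strict monadicity whenever a strict algebra object exists, by Lemma~\ref{essential}, and always in $\VCat$, by Lemma~\ref{strictify} below.

\subsection{Dense roots}

We now determine when the cocones in these theorems are colimits. The tight-cell $1_E$ has left $j$-adjoint $j$ and induces the trivial $j$-monad, for which every tight-cell $e$ into $E$ is an algebra. Its canonical cocone is $(e,\id)$, for the diagram $j$ of shape $E(j,j)$, weighted by $E(j,e)$.

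\begin{definition}
A tight-cell $e$ into $E$ is \emph{$j$-presented} if this cocone is colimiting. We say that $j$ has \emph{dense image} if every tight-cell into $E$ is $j$-presented.
\end{definition}

Explicitly, write $N(e;\vec q;y)$ for the set of 2-cells $\psi \colon E(j,e), \vec q \tto E(j,y)$ such that $\psi(b \cdot h, \vec v) = b \cdot \psi(h,\vec v)$ for $b$ in $E(j,j)$. Then $e$ is $j$-presented when $\phi \mapsto h \cdot \phi(\vec v)$ is always a bijection from 2-cells $\vec q \tto E(e,y)$ to $N(e;\vec q;y)$.

A dense tight-cell has dense image. Indeed, density says that $1_E$ is the colimit of $j$ weighted by $E(j,1)$. Prefixing chains with $E(1,e)$, we see that every 2-cell $E(j,e), \vec q \tto E(j,y)$ is then $h \cdot \phi(\vec v)$ for a unique $\phi$.

\begin{lemma}
\label{presented}
Let $(c,\lambda)$ be a $j$-absolute cocone for a diagram $f$ whose underlying tight-cell is $j$-presented. Then $(c,\lambda)$ is colimiting if and only if $c$ is $j$-presented.
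\end{lemma}

\begin{proof}
Fix $\vec q$ and $y$, and let $B$ be the set of balanced elements of $N(f;p,\vec q;y)$. Substitution of $h \cdot \lambda(w)$ is a bijection $N(c;\vec q;y) \to B$. This follows from $j$-absoluteness, because $\lambda$ may be cancelled from the equation defining $N$.

Since $f$ is $j$-presented, $\chi \mapsto h \cdot \chi(w,\vec v)$ is a bijection from 2-cells $p, \vec q \tto E(f,y)$ to $N(f;p,\vec q;y)$. The image of $\chi$ is balanced when $h \cdot f(s) \cdot \chi(w,\vec v) = h \cdot \chi(s * w,\vec v)$. By the corresponding bijection for the chain $m, p, \vec q$, this holds exactly when $\chi$ is equivariant. So the equivariant $\chi$ are also in bijection with $B$.

For $\phi \colon \vec q \tto E(c,y)$, these two bijections send $g \cdot \phi(\vec v)$ and $\lambda(w) \cdot \phi(\vec v)$ to the same element $h \cdot \lambda(w) \cdot \phi(\vec v)$ of $B$. Hence $\phi \mapsto g \cdot \phi(\vec v)$ is bijective if and only if $\phi \mapsto \lambda(w) \cdot \phi(\vec v)$ is.
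\end{proof}

\begin{corollary}
\label{dense-image}
A tight-cell $j$ has dense image if and only if every $j$-absolute cocone is colimiting.
\end{corollary}

\begin{proof}
One direction is Lemma~\ref{presented}. The other holds because canonical cocones are $j$-absolute.
\end{proof}

When an algebra object is given, ordinary cocones suffice and finality need not be checked. The argument follows that of \cite[Lemma~4.5]{AM25a}.

\begin{proposition}
\label{detection}
Let $r$ have a left $j$-adjoint whose induced $j$-monad has an algebra object. Then $r$ is strictly $j$-monadic if and only if every ordinary $j$-split cocone for $r1_D$ has exactly one lift to a cocone for $1_D$.
\end{proposition}

\begin{proof}
Necessity is part of Theorem~\ref{main}. For sufficiency, recall that $K\ell$ is left $j$-adjoint to $u_T$, with unit $\eta$~\cite[Lemma~6.35 and Corollary~6.41]{AM24}. Consider the cocone $(u_T, w \mapsto u_T(w))$ for $r$, weighted by $\Alg(T)(K,1)$. It is $j$-split, with $k = \ell$, $\nu = \eta$, $\tau = \flat$, and $\sigma$ the inverse of $w \mapsto \eta \cdot u_T(w)$. In the same way, the cocone $(r, v \mapsto r(v))$ weighted by $D(1,1)$ is $j$-split.

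Let $(G,\gamma)$ be the lift of the first cocone. Then $(KG, K(\gamma))$ and $(1,\id)$ are cocones for $K$ that both lift it through $u_T$, so $KG = 1$ by Proposition~\ref{creates}. Next, $(GK, v \mapsto \gamma(K(v)))$ and $(1,\id)$ both lift the second cocone through $r$, so $GK = 1$.
\end{proof}

\begin{remark}
If $j$ is dense, the two cocones in this proof are colimiting, by Corollary~\ref{dense-image}. They are then the left extensions of $r$ along $K$ and along $1_D$. With Theorem~\ref{main} and Remarks~\ref{agrees} and~\ref{two-sided}, this recovers \cite[Theorem~4.7]{AM25a}, which is phrased in terms of $j$-absolute left extensions of $r$.
\end{remark}

\subsection{Change of root}

In \cite[Proposition~4.12]{AM25a}, the following is proved for dense $j'$, assuming that the induced $j'$-monad has an algebra object.

\begin{corollary}
\label{change-of-root}
Let $j \colon A \to B$ and $j' \colon B \to E$ be tight-cells. A strictly $j'j$-monadic tight-cell is strictly $j'$-monadic if and only if it has a left $j'$-adjoint. The same holds for essential monadicity.
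\end{corollary}

\begin{proof}
Restricting a splitting along $j$ shows that every $j'$-split cocone is $j'j$-split. Now apply Theorems~\ref{main} and~\ref{main-nonstrict}.
\end{proof}

Taking $j' = 1_E$, a tight-cell that is strictly monadic relative to some root is strictly monadic as soon as it has a left adjoint.

\section{Enriched relative monadicity}
\label{enriched}

Let $\V$ be any monoidal category, and let $\VCat$ be the virtual equipment of possibly large $\V$-categories~\cite[\S8]{AM24}. We assume choice for classes. We regard the objects of $\V$ as distributors on the unit $\V$-category.

In $\VCat$ every cocone may be regarded as ordinary. A loose-monad $m$ on $Z$ determines a $\V$-category $Z_m$ with the objects of $Z$ and hom-objects $m(z,z')$; this is its collapse~\cite{Sch15}. Diagrams of shape $m$ are $\V$-functors out of $Z_m$, and weights are distributors $Y \lto Z_m$. Equivariance and balance are naturality in $z \in Z_m$. For $m = E(j,j)$, the collapse is the full image of $j$. Thus $j$ has dense image exactly when the full subcategory on the objects $ja$ is dense in $E$.

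\begin{lemma}
\label{pointwise}
Let $(c,\lambda)$ be a cocone in $\VCat$ for $f \colon Z \to E$, weighted by $p \colon Y \lto Z$.
\begin{enumerate}
\item It is colimiting if and only if its restriction to each object of $Y$ is colimiting.
\item It is $j$-absolute if and only if, for all $a \in A$ and $y \in Y$, it exhibits $E(ja,cy)$ as a coend $\int^{z} E(ja,fz) \otimes p(z,y)$ that is preserved by every functor $U \otimes (-) \otimes U'$ on $\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For necessity in (1), prefix chains with $Y(1,y)$. For necessity in (2), take $\vec n = (U, A(a,1))$ and $\vec q = (Y(1,y), U')$. In both cases the claim follows from the Yoneda lemma. For sufficiency, fix all the objects indexing a given 2-cell other than $z$. The resulting family factors uniquely by hypothesis. The factorisations are natural in the objects that were fixed, by uniqueness.
\end{proof}

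The preservation condition in (2) is automatic when $\V$ is closed on both sides.

\begin{lemma}
\label{strictify}
Every essentially $j$-monadic $\V$-functor $r \colon D \to E$ is non-strictly $j$-monadic.
\end{lemma}

\begin{proof}
By Lemma~\ref{essential}, it suffices to construct an algebra object. For each algebra $\alpha$ whose domain is the unit $\V$-category, choose $d_\alpha \in D$ and an isomorphism of algebras $\iota_\alpha \colon rd_\alpha \cong \alpha$. Let $C$ have these algebras as objects, with $C(\alpha,\beta) = D(d_\alpha,d_\beta)$. (As $\alpha$ is determined by $d_\alpha$ and $\iota_\alpha$, there is no increase in size.) Let $G \colon C \to D$ be the evident fully faithful $\V$-functor. Transporting $rG$ along $\iota$ gives an algebra $u \colon C \to E$ whose restriction to each object $\alpha$ is $\alpha$ itself. Since $u \cong rG$ and $G$ is fully faithful, $u$ satisfies (A2).

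For (A1), let $e \colon Y \to E$ be an algebra. A $\V$-functor $x$ with $ux = e$ as algebras must send $y$ to the restriction of $e$ to $y$. On hom-objects it must lift $Y(y,y') \to E(ey,ey')$, which is a graded morphism by naturality of $\aop$. By (A2) these lifts exist uniquely, and by uniqueness they preserve composition and identities.
\end{proof}

\begin{theorem}[Enriched relative monadicity]
\label{enriched-main}
Let $\V$ be a monoidal category and $j \colon A \to E$ a $\V$-functor. A $\V$-functor $r \colon D \to E$ is (non-)strictly $j$-monadic if and only if it has a left $j$-adjoint and (non-)strictly creates ordinary $j$-absolute cocones. If $j$ has dense image, these cocones are exactly the $j$-absolute weighted colimits.
\end{theorem}

\begin{proof}
Combine Theorems~\ref{main} and~\ref{main-nonstrict} with Lemmas~\ref{essential} and~\ref{strictify} and Corollary~\ref{dense-image}.
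\end{proof}

Relative comonadicity follows by duality. For $j = 1$, compare the enriched monadicity theorems of Bunge~\cite{Bun69}, Dubuc~\cite{Dub70} and Heine~\cite{Hei17}.

\subsection{Ordinary categories}

Take $\V = \Set$. The algebra object $\Alg(T)$ is then the usual category of algebras~\cite[\S8]{AM24}. A conical cocone is $j$-absolute when each functor $E(ja,-)$ sends it to a colimit. In this setting both weights and finality can be dispensed with.

\begin{theorem}
\label{ordinary}
Let $j \colon A \to E$ be any functor. A functor $r \colon D \to E$ is strictly $j$-monadic if and only if it has a left $j$-adjoint and, for each functor $f \colon I \to D$, every $j$-absolute conical cocone under $rf$ has exactly one lift. If $A$ is small, it suffices to consider small $I$.
\end{theorem}

\begin{proof}
Necessity is part of Theorem~\ref{main}. For sufficiency, let $\alpha = (e,\aop)$ be an algebra. Let $I_0$ be the category whose objects are pairs $(a, g \colon ja \to e)$, and whose morphisms $(a,g) \to (a',g')$ are the $s \colon \ell a \to \ell a'$ with $r(s) \cdot g'^\aop = g^\aop$. Put $f(a,g) = \ell a$ and $\lambda_{(a,g)} = g^\aop$.

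Given also a morphism of algebras $\epsilon \colon Kd \to \alpha$, form $I_1$ by adjoining an object $\star$ to $I_0$. The morphisms $(a,g) \to \star$ are the $s \colon \ell a \to d$ with $r(s) \cdot \epsilon = g^\aop$, and the only morphism out of $\star$ is its identity. Put $f(\star) = d$ and $\lambda_\star = \epsilon$. Both categories are small if $A$ is.

In either case $\lambda$ is $j$-absolute. To see this, let $h \colon ja \to rf(i)$ and put $g = h \cdot \lambda_i$. As $\lambda_i$ is a morphism of algebras, $h^\flat$ is a morphism $(a,g) \to i$, and it carries $\eta_a$ to $h$. So every element of the diagram $E(ja, rf-)$ lying over $g$ is connected to the element $\eta_a$ at $(a,g)$, which itself lies over $g$.

As in Lemma~\ref{canonical}, a lift with vertex $x$ must have component $g^\flat$ at $(a,g)$, which forces $Kx = \alpha$. Conversely, if $Kx = \alpha$, then any choice of morphisms over the $\lambda_i$ is a cocone, by \eqref{determined}. Thus lifts for $I_0$ correspond to objects $x$ with $Kx = \alpha$. Lifts for $I_1$ correspond to such objects together with a morphism $d \to x$ over $\epsilon$. Unique lifting therefore makes $K$ bijective on objects and fully faithful.
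\end{proof}

For some roots the condition separates into two familiar ones. Call a morphism of $E$ a \emph{$j$-equivalence} if every $E(ja,-)$ inverts it.

\begin{corollary}
\label{topological}
Suppose that $A$ is small, $E$ is cocomplete, and each $E(ja,-)$ preserves small colimits. Then $r \colon D \to E$ is strictly $j$-monadic if and only if it has a left $j$-adjoint, it strictly creates small colimits, and every $j$-equivalence $rd \to e$ is the image of exactly one morphism with domain $d$.
\end{corollary}

\begin{proof}
Small colimits are $j$-absolute, and a $j$-equivalence is a $j$-absolute cocone under a single object. So the conditions are necessary. Conversely, let $(c,\lambda)$ be a $j$-absolute cocone under $rf$, with $f$ small. The colimit of $rf$ lifts to a colimit $d$ of $f$, and the comparison $\epsilon \colon rd \to c$ is a $j$-equivalence. Cocones under $f$ correspond to morphisms out of $d$, and those lifting $\lambda$ correspond to those lifting $\epsilon$. So Theorem~\ref{ordinary} applies.
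\end{proof}

\begin{example}
Return to the root $j \colon 1 \to \Top$, which is not dense. Writing $nm$ for $m^\dagger(n)$, a $j$-monad is a \emph{right topological monoid}: a monoid $M$ with a topology for which each map $n \mapsto nm$ is continuous. An algebra is a space $X$ with an action of $M$ for which each orbit map $m \mapsto mx$ is continuous. Morphisms are continuous equivariant maps.

By Corollary~\ref{topological}, a category $r \colon D \to \Top$ over $\Top$ is isomorphic to the category of such actions, for some $M$, exactly when
\begin{enumerate}
\item the composite $D \to \Top \to \Set$ is representable;
\item $r$ strictly creates small colimits;
\item every continuous bijection $rd \to X$ lifts uniquely to a morphism with domain $d$.
\end{enumerate}
The discrete spaces satisfy (1) and (2), but not (3).
\end{example}

\section{The range of the earlier criteria}
\label{sharpness}

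Strictly $j$-monadic functors always strictly create $j$-absolute colimits, and in particular split coequalisers. We now determine the roots for which the converses hold. We shall use the following observation twice. If a full subcategory $D \subseteq E$ contains every $ja$, then its inclusion has a left $j$-adjoint and induces the trivial $j$-monad. Since $1_E$ is an algebra for this monad, the inclusion is strictly $j$-monadic only if $D = E$.

\begin{theorem}
\label{sharp-colimits}
For a monoidal category $\V$ and a $\V$-functor $j \colon A \to E$, the following are equivalent.
\begin{enumerate}
\item The full image of $j$ is dense in $E$.
\item Every $\V$-functor that has a left $j$-adjoint and strictly creates $j$-absolute colimits is strictly $j$-monadic.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{enriched-main} gives (1)$\implies$(2). For the converse, let $D \subseteq E$ be the full subcategory of $j$-presented objects. By Lemma~\ref{pointwise}(1), a $\V$-functor into $E$ is $j$-presented exactly when it factors through $D$. Each $ja$ lies in $D$, since $\psi \mapsto \psi(1_{ja},\vec v)$ is inverse to $\phi \mapsto h \cdot \phi(\vec v)$.

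By Lemma~\ref{presented}, any $j$-absolute colimit in $E$ of a diagram in $D$ lies in $D$. It therefore has a unique lift, which is final because the inclusion is fully faithful. By (2), the inclusion is strictly $j$-monadic. Hence $D = E$.
\end{proof}

\begin{theorem}
\label{sharp-beck}
For a functor $j \colon A \to E$, the following are equivalent.
\begin{enumerate}
\item Every object of $E$ is a retract of some $ja$.
\item Every functor $r$ that has a left $j$-adjoint and strictly creates coequalisers of $r$-split pairs is strictly $j$-monadic.
\end{enumerate}
\end{theorem}

\begin{proof}
The retracts of the objects $ja$ form a full subcategory closed under split coequalisers. So (2) implies (1), by the observation above.

For the converse we adapt Beck's argument. Let $\alpha = (e,\aop)$ be an algebra. Choose $q \colon ja \to e$ with a section $i$, and $q' \colon jb \to ta$ with a section $i'$. Put
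\[ \pi = q^\aop, \qquad \sigma = i \cdot \eta_a, \qquad \tau = i' \cdot \eta_b, \qquad d_0 = q'^\flat, \qquad d_1 = (q' \cdot \pi \cdot \sigma)^\flat, \]
so that $d_0, d_1 \colon \ell b \to \ell a$. Then
\[ \sigma \cdot \pi = 1, \qquad \tau \cdot r(d_0) = 1, \qquad \tau \cdot r(d_1) = \pi \cdot \sigma, \qquad r(d_0) \cdot \pi = (q' \cdot \pi)^\aop = r(d_1) \cdot \pi. \]
Thus $\pi$ is a split coequaliser of $r(d_0)$ and $r(d_1)$. It lifts uniquely to a fork $\bar\pi \colon \ell a \to x$, and this fork is a coequaliser. Any algebra structure on $e$ for which $\pi$ is a morphism out of $K\ell a$ must send $g$ to $(g \cdot \sigma)^\dagger \cdot \pi$. Hence $Kx = \alpha$.

If also $Kx' = \alpha$, then $q^\flat \colon \ell a \to x'$ lies over $\pi$, and it coequalises $d_0$ and $d_1$ by \eqref{determined}. So $x' = x$, and $K$ is bijective on objects.

Finally, let $\epsilon \colon Kx \to Ky$ be a morphism. Then $(q \cdot \epsilon)^\flat \colon \ell a \to y$ lies over $\pi \cdot \epsilon$, so it coequalises $d_0$ and $d_1$. It therefore equals $\bar\pi \cdot \bar\epsilon$ for a unique $\bar\epsilon \colon x \to y$. By \eqref{determined}, and since $\pi$ is an epimorphism, this equation is equivalent to $r(\bar\epsilon) = \epsilon$. So $K$ is fully faithful.
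\end{proof}

It remains to show that loose-monads are needed as shapes in Theorem~\ref{main}. The following also shows that the existence of an algebra object cannot simply be deleted from the theorem of Arkor and McDermott.

\begin{theorem}
\label{sharp-shapes}
There is a virtual equipment containing a right adjoint $r \colon D \to E$ that strictly creates all weighted colimits and all ordinary $1_E$-absolute cocones, but is not even essentially $1_E$-monadic.
\end{theorem}

\begin{proof}
Let $F$ be a field and $R = F \times F$. Let $E$ be the category of finite-dimensional vector spaces over $F$, let $D$ be the category of $R$-modules that are free of finite rank, and let $r$ be restriction of scalars. The functor $\ell = R \otimes_F (-) \cong \mathrm{Hom}_F(R,-)$ is both left and right adjoint to $r$.

Let $\X \subseteq \Cat$ have the objects $D$ and $E$. Its tight-cells are the functors $h$ for which some functor $h^*$ is both left and right adjoint to $h$. These are closed under composition, isomorphism and $(-)^*$. Its loose-cells $Y \lto Z$ are the distributors isomorphic to $Z(1,h)$ for a tight-cell $h$. It contains all 2-cells between these. The loose-cells include the hom-distributors, and they are closed under restriction because $Z(f,hg) \cong W(1, f^*hg)$ for $f \colon W \to Z$. So $\X$ is a virtual equipment.

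By the Yoneda lemma, an ordinary cocone for $f$ with weight $Z(1,h)$ and vertex $c$ is a natural transformation $\hat\lambda \colon fh \tto c$. If $\hat\lambda$ is invertible, the cocone is colimiting and absolute in $\Cat$, hence also in $\X$. Conversely, suppose that a cocone in $E$ is colimiting or $1_E$-absolute in $\X$. Comparing it with the cocone given by the identity of $fh$, uniqueness of colimits or of composites shows that $\hat\lambda$ is invertible.

Now let $f$ be a tight-cell into $D$ and let $\hat\lambda \colon rfh \tto c$ be invertible. Each space $cy$ has a unique $R$-module structure making $\hat\lambda_y$ linear over $R$. So $\hat\lambda$ lifts uniquely to a transformation $fh \tto x$, which is invertible. Hence $x$ is a tight-cell, and the lifted cocone is colimiting. By Remark~\ref{agrees}, $r$ strictly creates the cocone.

On the other hand, a projection $R \to F$ makes $1_E$ an algebra for the induced monad $R \otimes_F (-)$. This algebra is not isomorphic to any $rx$, because every space in the image of $r$ has even dimension. So (A1$'$) fails.
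\end{proof}

\begin{thebibliography}{AM25b}

\bibitem[AHS90]{AHS90} J.~Ad\'amek, H.~Herrlich and G.~E.~Strecker. \emph{Abstract and Concrete Categories}. Wiley, 1990.

\bibitem[ACU15]{ACU15} T.~Altenkirch, J.~Chapman and T.~Uustalu. Monads need not be endofunctors. \emph{Logical Methods in Computer Science} 11 (2015).

\bibitem[AM24]{AM24} N.~Arkor and D.~McDermott. The formal theory of relative monads. \emph{Journal of Pure and Applied Algebra} 228 (2024). arXiv:2302.14014.

\bibitem[AM25a]{AM25a} N.~Arkor and D.~McDermott. Relative monadicity. \emph{Journal of Algebra} 663 (2025), 399--434. arXiv:2305.10405.

\bibitem[AM25b]{AM25b} N.~Arkor and D.~McDermott. The nerve theorem for relative monads. \emph{Theory and Applications of Categories} 43 (2025), 403--454. arXiv:2404.01281.

\bibitem[Bec67]{Bec67} J.~M.~Beck. \emph{Triples, algebras and cohomology}. PhD thesis, Columbia University, 1967.

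\bibitem[Bun69]{Bun69} M.~C.~Bunge. Relative functor categories and categories of algebras. \emph{Journal of Algebra} 11 (1969), 64--101.

\bibitem[CS10]{CS10} G.~S.~H.~Cruttwell and M.~A.~Shulman. A unified framework for generalized multicategories. \emph{Theory and Applications of Categories} 24 (2010), 580--655.

\bibitem[Die75]{Die75} Y.~Diers. J-monades. \emph{Comptes Rendus de l'Acad\'emie des Sciences} 280 (1975).

\bibitem[Dub70]{Dub70} E.~J.~Dubuc. \emph{Kan Extensions in Enriched Category Theory}. Lecture Notes in Mathematics 145. Springer, 1970.

\bibitem[Hei17]{Hei17} H.~Heine. A duality between monads and monadic morphisms. arXiv:1712.00555.

\bibitem[Lur09]{Lur09} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem[NL23]{NL23} M.~S.~New and D.~R.~Licata. A formal logic for formal category theory. In \emph{Foundations of Software Science and Computation Structures}. Springer, 2023.

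\bibitem[Par71]{Par71} R.~Par\'e. On absolute colimits. \emph{Journal of Algebra} 19 (1971), 80--95.

\bibitem[Sch15]{Sch15} P.~Schultz. Regular and exact (virtual) double categories. arXiv:1505.00712.

\bibitem[Woo85]{Woo85} R.~J.~Wood. Proarrows II. \emph{Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle Cat\'egoriques} 26 (1985), 135--168.

\end{thebibliography}

\end{document}
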